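\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Vg}{\mathcal{V}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ob}[1]{\overline{#1}}

\title{Higgs Inflation without Tuning in No-Scale Supersymmetric GUTs:\\
Modulus Stabilization, Reheating and the Scalar Tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct flipped SU(5) and Pati-Salam models in which the electroweak Higgs fields drive inflation, the K\"ahler potential has the undeformed no-scale form, and no relation is imposed among the couplings. A gauged $R$-symmetry stabilizes the modulus and the $R$-charged scalars. The response of the GUT Higgs field flattens the inflaton potential to $V_0h^4/(h^4+\mu^4)$. We show that the trajectory is stable in the full field space, that the GUT symmetry is broken all along it, and that the leading gauge and top-quark loop corrections to the plateau cancel. We then derive upper and lower bounds on the number of $e$-folds. They hold for any rate of energy transfer from the homogeneous inflaton to matter with scale-invariant couplings. For $0.2\le\mu/M_{\rm P}\le1$ they give $53.3<N_e<55.4$, and hence $n_s=0.969\pm0.001$ and $r\simeq(1-8)\times10^{-4}$. The tilt is essentially independent of the couplings. It lies $0.3\sigma$ from the combined CMB measurement, and $1.3\sigma$ from the value obtained when DESI data are added.
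\end{abstract}

\noindent\textbf{Keywords:} Inflation, Supergravity, Grand Unification, Reheating

\section{Introduction}
\label{sec:1}

The Higgs boson is the only apparently elementary scalar that has been observed, and inflation requires a scalar field. Higgs inflation~\cite{BS} makes one field serve both purposes. The energy scale involved is close to that of gauge unification, so the idea is best examined within a supersymmetric grand unified theory (GUT). No-scale supergravity~\cite{noscale} is a natural setting, because its scalar potential resembles that of global supersymmetry.

Ellis, He and Xianyu realized this program for SU(5)~\cite{EHX1}, and then for the flipped SU(5) and Pati-Salam groups~\cite{EHX2}. Their inflaton is the $D$-flat direction $H_uH_d$ of the minimal supersymmetric Standard Model (MSSM). They also argued that the number of $e$-folds $N_e$ is independent of the reheating temperature. These models leave four problems open.
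(i)~The modulus $T$ is fixed by assumption.
(ii)~One relation among the couplings is needed to keep the doublets light, and another to cancel a pole in the potential. On the plateau the latter must hold to a relative accuracy of order $1/N_e^2$.\footnote{In the notation of~\cite{EHX2}, set $\zeta=0$ and $\beta=(1+\delta)m/3$. The potential is multiplied by $[1-\delta\sinh^2(h/\sqrt6)]^2$, with $\sinh^2(h/\sqrt6)\simeq2N_e/3$ at horizon exit. This shifts $\eta\simeq-1/N_e$ by $-8\delta N_e/9$.}
(iii)~The GUT Higgs field vanishes during inflation, so Pati-Salam monopoles form afterwards.
(iv)~The argument for $N_e$ rests on a quartic fit to a potential that has no quartic term at its minimum, as we show in Section~\ref{sec:3.1}.

The data have since become more restrictive. Planck, ACT, SPT and BICEP/Keck together give $r<0.034$ and~\cite{data}
\begin{equation}
n_s=0.9682\pm0.0032\quad(\text{CMB}),\qquad
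n_s=0.9728\pm0.0029\quad(\text{CMB+DESI}).
\label{data}
\end{equation}
Conventional Higgs inflation, with $n_s=1-2/N_e$ and $N_e=55$, is $1.3\sigma$ and $2.9\sigma$ from these results~\cite{data}. Recent GUT models accommodate the data by introducing a parameter that moves the tilt. In the no-scale SU(5) model of~\cite{EGNNO} the inflaton is a singlet, and both the fixed modulus and a pole-cancelling relation are assumed. There $n_s$ depends on the GUT expectation value and on reheating, with $41\lesssim N_e\lesssim55$. In the Pati-Salam model of~\cite{IPR} the inflaton is the GUT Higgs field with a large non-minimal coupling, and $n_s$ is set by the coefficient of a higher operator. Other recent models use the GUT Higgs field with a modified K\"ahler potential~\cite{Pallis}, or a sneutrino~\cite{IRA}.

In this work we remove all four problems while keeping $H_uH_d$ as the inflaton. We obtain a tilt that agrees with~\eqref{data} and is essentially independent of the couplings.

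Several ingredients are known. Flattening a potential by the displacement of a heavy field is Stewart's mutated hybrid mechanism, and our superpotential has the two-singlet form that he proposed~\cite{Stewart}. The tilt $1-5/(3N_e)$ and the avoidance of monopoles also occur in smooth hybrid inflation with a singlet inflaton~\cite{smooth}, and the same tilt arises in polynomial attractors~\cite{KL}. Flat directions are known to survive in no-scale supergravity if the whole argument of the logarithm is fixed, rather than $T$~\cite{GMO,Antusch}. The closest precedent for our treatment of the modulus is~\cite{ELPT}, where that combination is fixed by a $D$-term together with a spectator field whose expectation value is assumed. A gauged $R$-symmetry (see also~\cite{VZ}) was considered in~\cite{ELPT} and set aside, because it leads either to a very restricted superpotential or to several inflatons. We show that the additional fields are in fact stabilized by the same $D$-term, and that no spectator is needed. Finally, a quartic oscillator is known to redshift like radiation on average, which makes $N_e$ insensitive to reheating~\cite{quartic}. We replace this averaged statement by explicit inequalities, which include the non-quartic stage and the back-reaction of the decay products.

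Section~\ref{sec:2} presents the two models, establishes their stability, and examines higher operators and loops. Section~\ref{sec:3} derives the bounds on $N_e$ and comments on gravitinos. Section~\ref{sec:4} summarizes the results and the assumptions behind them.

\section{Higgs Inflation in No-Scale GUTs with a Gauged $R$-Symmetry}
\label{sec:2}

We describe the construction in detail for flipped SU(5)~\cite{flipped}, and then give the changes needed for the Pati-Salam group~\cite{PS}. We set $M_{\rm P}=2.435\times10^{18}$\,GeV to unity and write $\Hb=\dot a/a$ for the Hubble rate.

\subsection{The Plateau in the Flipped SU(5) GUT}
\label{sec:2.1}

The Higgs multiplets of SU(5)$\,\otimes\,$U(1) are $G\,(\mathbf{10},1)$, $\ob G\,(\mathbf{\ob{10}},-1)$, $H\,(\mathbf5,-2)$ and $\ob H\,(\mathbf{\bar5},2)$, as in~\cite{EHX2}. We add two singlets $S$ and $X$. With $\Phi_I$ running over all chiral fields except $T$, the K\"ahler potential is
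\begin{equation}
K=-3\log\Omega,\qquad \Omega=T+T^*-\frac13\sum_I|\Phi_I|^2 .
\label{K}
\end{equation}
We gauge the $R$-symmetry
\begin{equation}
W\to e^{i\alpha}W,\qquad \Phi_I\to e^{iq_I\alpha}\Phi_I,\qquad T\to T+i\alpha/3,
\end{equation}
with coupling $g_R$, and impose a global Peccei-Quinn (PQ) symmetry under which $W$ is neutral. The charges are
\begin{equation}
\begin{array}{c|cccccc}
 & G,\ob G & H,\ob H & S & X & \text{matter} & e^{3T}\\ \hline
q & 0&0&1&1&1/2&1\\
\text{PQ} & 0&1&0&-2&-1/2&-1
\end{array}
\label{charges}
\end{equation}
In terms of the invariants $u=\frac12G_{ij}\ob G^{ij}$ and $p=H_i\ob H^i$, the superpotential is
\begin{equation}
W=\kappa S\,(u-v^2)+\gamma Xp\,(u-w)
+e^{3T-3/2}\big(\lambda\,GGH+\bar\lambda\,\ob G\,\ob G\,\ob H\big)+W_Y .
\label{W}
\end{equation}
Here $GGH=\frac14\epsilon^{ijk\ell m}G_{ij}G_{k\ell}H_m$, and $W_Y$ contains the usual Yukawa couplings. The $\kappa$ term breaks the GUT symmetry at $v=2\times10^{16}$\,GeV, the $\gamma$ term lifts the $H_uH_d$ direction, and the $\lambda,\bar\lambda$ terms make the color triplets heavy. We take $\kappa,\gamma,\lambda,\bar\lambda>0$, and allow any complex $w$ with
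\begin{equation}
0<\Delta\equiv|v^2-w|\le v^2 ,
\label{disc}
\end{equation}
which includes $w=0$. Thus the cubic coupling $\gamma w$ is small, but no cancellation is required. The charges forbid a mass term for the doublets.

We first stabilize the modulus. The kinetic terms following from~\eqref{K} are
\begin{equation}
\mathcal L_{\rm kin}=\frac{3(\partial\Omega)^2}{4\Omega^2}+\frac1\Omega\sum_I|D\Phi_I|^2+\frac{3B_\mu B^\mu}{\Omega^2},
\qquad B_\mu={\rm Im}\Big(D_\mu T-\frac13\sum_I\Phi_I^*D_\mu\Phi_I\Big).
\label{kin}
\end{equation}
The $R$ gauge field absorbs ${\rm Im}\,T$ and becomes the massive vector $B_\mu$. Its field equation is solved by $B_\mu=0$ on homogeneous backgrounds where the $R$-charged fields vanish. Applying the $R$ generator to $K+\log|W|^2$ gives the $D$-term
\begin{equation}
D_R=1+\frac13K_T+\sum_Iq_I\Phi_IK_I=1-\frac{1-Q}{\Omega},\qquad Q\equiv\sum_Iq_I|\Phi_I|^2 .
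\label{DR}
\end{equation}
The Higgs fields enter $D_R$ only through $\Omega$.\footnote{As usual for a U(1) that shifts a modulus, we take its anomalies to be cancelled by Green-Schwarz terms linear in $T$. In the scalar potential these only rescale the $D$-term contributions. On the trajectory below, those vanish for the GUT group and are of order $\Vg^2/g_R^2$ for U(1)$_R$.}
The $F$-term potential is
\begin{equation}
V_F=\frac1{\Omega^2}\Big[\sum_I\big|W_I+\tfrac13\Phi_I^*W_T\big|^2+\frac\Omega3|W_T|^2-2\,{\rm Re}\,(W_TW^*)\Big].
\end{equation}
We will expand about backgrounds where the colored and $R$-charged fields vanish. There $W=\sum_I\Phi_IW_I=0$, and $W_T$ is quadratic in the colored fields. The terms containing $W_T$ therefore start at third order, and affect neither the background nor the masses. Omitting them,
\begin{equation}
V=\frac{\Vg}{\Omega^2}+\frac{g_R^2}{2}D_R^2,\qquad
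\Vg=\sum_I|W_I|^2+\frac12\sum_Ag_A^2\big(\Phi^\dagger T_A\Phi\big)^2 ,
\end{equation}
where $T_A$ are the GUT generators, so that $\Vg$ is the potential of global supersymmetry. Completing the square in $1/\Omega$ gives
\begin{equation}
V=\frac{\Vg}{(1-Q)^2+2\Vg/g_R^2}
+\Big[\Vg+\frac{g_R^2}2(1-Q)^2\Big]\Big(\frac1\Omega-\frac1{\Omega_0}\Big)^2,
\quad \Omega_0=1-Q+\frac{2\Vg}{g_R^2(1-Q)} .
\label{master}
\end{equation}

Inflation will have $\Vg<3\times10^{-11}$, so we neglect $\Vg/g_R^2$. Equation~\eqref{master} then has three consequences. First, $\Omega$ is fixed at unity with squared mass $2g_R^2/3$, both during and after inflation. Second, the Higgs fields have canonical kinetic terms and potential $\Vg$, with no Hubble-induced mass. Third, the factor $(1-Q)^{-2}$ gives each $R$-charged scalar a squared mass $2q_I\Vg$. Their other mass terms come from squares of $F$-terms that vanish on the background, and are non-negative. Hence, during slow roll,
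\begin{equation}
m^2_{S,X}\ge6\Hb^2,\qquad m^2_{\rm sfermion}\ge3\Hb^2 .
\label{Rmass}
\end{equation}
These fields stay at the origin without any quartic term in the K\"ahler potential.

Next we derive the inflaton potential. Let $a=1,2,3$ denote color indices and $4,5$ weak indices, and consider the $D$-flat configuration
\begin{equation}
H_5=\ob H^5=x\equiv h/2,\qquad G_{45}=\ob G^{45}=\sqrt u .
\end{equation}
The field $h$ is canonically normalized, and $p=h^2/4$. Only $W_S$ and $W_X$ are non-zero, so
\begin{equation}
\Vg=\kappa^2|u-v^2|^2+\gamma^2|p|^2|u-w|^2
=\frac{\kappa^2\Delta^2z}{1+z}+\kappa^2(1+z)\Big|u-\frac{v^2+zw}{1+z}\Big|^2,
\label{square}
\end{equation}
where $z=\gamma^2|p|^2/\kappa^2$. The last term vanishes along the valley, which leaves
\begin{equation}
U(h)=V_0\,\frac{h^4}{h^4+\mu^4},\qquad V_0=\kappa^2\Delta^2,\qquad \mu^2=\frac{4\kappa}{\gamma},\qquad z=\frac{h^4}{\mu^4}.
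\label{U}
\end{equation}
There is a plateau for all values of the couplings. The GUT order parameter $s\equiv|u|^{1/2}$ never vanishes on the valley, since by~\eqref{disc}
\begin{equation}
s^2\ge v^2-\frac{\Delta\,z}{1+z}\ge\frac{v^2}{1+z}.
\label{sbound}
\end{equation}

The kinetic term of $u$ is $|\partial u|^2/(2s^2)$. From~\eqref{square} and~\eqref{sbound}, its squared mass and its relative contribution to the kinetic term of $h$ obey
\begin{equation}
m_u^2=2\kappa^2s^2(1+z)\ge2\kappa^2v^2\ge\frac{6\Hb^2}{v^2},\qquad
\frac1{s^2}\Big|\frac{\di u}{\di h}\Big|^2\le\frac{16v^2z^{3/2}}{\mu^2(1+z)^3}\le\frac{2v^2}{\mu^2}.
\label{single}
\end{equation}
We work in the range $0.2\le\mu\le1$. With $v^2=6.7\times10^{-5}$, we find $m_u\gtrsim300\,\Hb$ and a kinetic correction below $0.4\%$. The single-field description is therefore accurate. The phase of $p$ is the PQ Goldstone mode. It appears in neither the potential nor the metric, so it does not source curvature perturbations at linear order, and it disappears when $h$ relaxes to zero.

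It remains to check the other Higgs components. They change $u$ and $p$ only at second order. Since~\eqref{square} is stationary in $u$, it contributes to their masses only through
\begin{equation}
2b\,{\rm Re}\,\delta p\ \ge\ -b\big(|\delta H|^2+|\delta\ob H|^2\big),\qquad
b=\frac{\partial\Vg}{\partial p}=\frac{\gamma^2\Delta^2x^2}{(1+z)^2}.
\label{b}
\end{equation}
All other mass terms are supersymmetric. For a pair of off-diagonal generators $E_\pm$, the $D$-terms give the partner of the eaten Goldstone mode the vector squared mass $\frac12g_A^2(|E_+\Phi|^2+|E_-\Phi|^2)$. Let $g$ be the smallest GUT gauge coupling, in SO(10) normalization. The $30$ complex Higgs components fall into four sectors.

(i)~The pair $H_4,\ob H^4$ joins the $W$ multiplet, and $m^2\ge g^2x^2-b$.

(ii)~The triplets $G_{a5},\ob G^{a5}$ join the $(a4)$ vector multiplets, and $m^2\ge g^2s^2$.

(iii)~The combinations $sG_{4a}+xH_a$ and their conjugate partners join the $(a5)$ vector multiplets, whose squared mass is at least $g^2(x^2+s^2)$. Here we absorb the phase of $u$ into the fields. The orthogonal combinations pair with $d_a=\frac12\epsilon_{abc}G_{bc}$ through $GGH\supset2d_a(sH_a-xG_{4a})$. At $\Omega=1$ their mass is
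\begin{equation}
M_T=2\lambda\,e^{x^2+s^2}\sqrt{x^2+s^2},
\label{MT}
\end{equation}
and likewise for $\bar\lambda$. Hence $m^2\ge\min(g^2,4\lambda^2,4\bar\lambda^2)(x^2+s^2)-b$ in this sector.

(iv)~The four neutral components contain $u$, $p$, two gauge modes, and the two real modes $d_G=|G_{45}|^2-|\ob G^{45}|^2$ and $d_H=|H_5|^2-|\ob H^5|^2$. The Cartan $D$-terms contribute at least
\begin{equation}
\frac{g^2}2\Big(\frac58d_G^2+\frac12d_Gd_H+\frac12d_H^2\Big)\ge\frac{g^2}8\big(d_G^2+d_H^2\big).
\label{cartan}
\end{equation}
On these modes $d_G^2=8s^2(|\delta G|^2+|\delta\ob G|^2)$ and $d_H^2=8x^2(|\delta H|^2+|\delta\ob H|^2)$. Hence $m^2\ge g^2\min(x^2,s^2)-b$.

Using~\eqref{sbound}, $x^2=\mu^2\sqrt z/4$ and $3\Hb^2=U$, we have
\begin{equation}
\frac b{x^2}\le\gamma^2\Delta^2=\frac{16V_0}{\mu^4},\qquad
\frac b{s^2}\le\frac{2V_0}{\mu^2v^2},\qquad
\frac{\Hb^2}{x^2}\le\frac{2V_0}{3\mu^2},\qquad
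\frac{\Hb^2}{s^2}\le\frac{V_0z}{3v^2}.
\label{small}
\end{equation}
For the values in Table~\ref{tab}, all four ratios are below $2\times10^{-5}$ after the pivot scale leaves the horizon. The modes in vector multiplets are therefore much heavier than $\Hb$. The remaining triplets have $m^2\ge3\gamma^2\Delta^2x^2\ge72\Hb^2/\mu^2$ provided that $\lambda,\bar\lambda\ge\gamma\Delta$, and $\gamma\Delta<2\times10^{-4}$. Together with~\eqref{master}, \eqref{Rmass} and~\eqref{single}, this shows that every physical scalar other than the inflaton and its phase has $m^2\ge3\Hb^2$.

We can now compute the observables. From $U_h/U=4/[h(1+z)]$, the slow-roll number of $e$-folds is $N_e=h_*^2(3+z_*)/24$, where a star denotes horizon exit. We have dropped the lower limit of the integral, which is less than $0.2$. At first order in slow roll,
\begin{equation}
n_s=1-\frac{(3+z_*)(3+5z_*)}{3N_e(1+z_*)^2}\simeq1-\frac5{3N_e},\qquad
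r=\frac{16(3+z_*)}{3N_e(1+z_*)^2}.
\label{nsr}
\end{equation}
The amplitude $A_s=2.1\times10^{-9}$ fixes $U_*=\frac32\pi^2A_s\,r$. Table~\ref{tab} evaluates these formulae with the range of $N_e$ derived in Section~\ref{sec:3}.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc|ccc}
$\mu$ & $h_*$ & $z_*$ & $10^{11}V_0$ & $\kappa$ & $\gamma$ & $N_e$ & $n_s$ & $10^4\,r$\\ \hline
0.2 & 1.1 & 1020 & 0.30 & 0.026 & 2.6 & 53.3--54.9 & 0.9687--0.9696 & 1.0\\
0.5 & 2.1 & 300 & 1.0 & 0.047 & 0.76 & 53.7--55.2 & 0.9688--0.9696 & 3.3\\
1 & 3.3 & 118 & 2.6 & 0.076 & 0.30 & 54.0--55.4 & 0.9687--0.9695 & 8.3
\end{tabular}
\caption{\it Predictions of both GUT models at $k_*=0.05\,{\rm Mpc}^{-1}$, from~\eqref{nsr} and~\eqref{Nbound}. The couplings $\kappa$ and $\gamma$ are quoted for $w=0$, and scale as $v^2/\Delta$.}
\label{tab}
\end{table}

Higher orders in slow roll change $n_s$ by terms of order $\log N_e/N_e^2\sim10^{-3}$, so we quote $n_s=0.969\pm0.001$. The central value is $0.3\sigma$ and $1.3\sigma$ from the two measurements in~\eqref{data}. The ratio $\gamma/\kappa$ varies by a factor of $25$ across the table, with almost no effect on $n_s$.

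\subsection{The Plateau in the Pati-Salam GUT}
\label{sec:2.2}

For SU(4)$\,\otimes\,$SU(2)$_L\otimes\,$SU(2)$_R$ the multiplets are $G\,(\mathbf4,\mathbf1,\mathbf2)$, $\ob G\,(\mathbf{\bar4},\mathbf1,\mathbf2)$, the bidoublet $H\,(\mathbf1,\mathbf2,\mathbf2)$ and the sextet $D\,(\mathbf6,\mathbf1,\mathbf1)$. We keep the K\"ahler potential~\eqref{K}, set $u=G\ob G$ and $p=\det H$, and take
\begin{equation}
W=\kappa S\,(u-v^2)+\gamma Xp\,(u-w)+\lambda\,DGG+\bar\lambda\,D\ob G\,\ob G+W_Y .
\label{WPS}
\end{equation}
The sextet has $q=1$, and both $D$ and $T$ are PQ-neutral. The other charges are those in~\eqref{charges}. Now $W$ is independent of $T$, which we enforce by a global shift symmetry of ${\rm Im}\,T$, and~\eqref{master} is exact. On the background $H=x\,\mathbf 1$, with $G$ and $\ob G$ equal to $\sqrt u$ in their $\nu^c$ components, equations~\eqref{Rmass} and \eqref{square}--\eqref{b} hold unchanged.

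The $26$ complex components of $G,\ob G,H,D$ again form four sectors.

(i)~The $u^c$ components of $G,\ob G$ join the leptoquark vector multiplets, and $m^2\ge g^2s^2$.

(ii)~The $d^c$ components pair with $D$. We normalize $\lambda,\bar\lambda$ so that the masses are $2\lambda s$ and $2\bar\lambda s$. There is no negative contribution, and by~\eqref{small} $m^2>3\Hb^2$ for $\lambda,\bar\lambda\ge10^{-2}$.

(iii)~The $e^c$ components and the charged Higgs fields join the $W_L$ and $W_R$ multiplets. Their supersymmetric squared masses are bounded below by the eigenvalues of
\begin{equation}
g^2\begin{pmatrix}x^2&-x^2\\-x^2&x^2+s^2\end{pmatrix}.
\end{equation}
The smaller eigenvalue exceeds the determinant divided by the trace, so $m^2\ge\frac13g^2\min(x^2,s^2)-b$.

(iv)~The neutral components have the same SO(10) weights as before, up to sign, and the bound following~\eqref{cartan} applies.

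By~\eqref{small} the trajectory is stable, and the predictions are those of Table~\ref{tab}. The Pati-Salam group is already broken by $G$ during inflation, so its monopoles are diluted away.

\subsection{Higher Operators and Loop Corrections}
\label{sec:2.3}

The superpotentials above are not the most general ones allowed, so we check that the plateau does not depend on their special form. In flipped SU(5), consider a term $e^{3nT}S^kX^\ell$ multiplying a Higgs invariant of degree $d$ in $H,\ob H$. The charges require $n+k+\ell=1$ and $d=n+2\ell$. Only terms with $k+\ell\le1$ can contribute to the potential at $S=X=0$. For $k=\ell=0$ we have $d=1$. Such an invariant contains at least two colored fields, since all weak doublets in $G,\ob G$ are colored, and so it does not contribute on the trajectory. This leaves
\begin{equation}
W=S\,f(u)+Xp\,F(u),\qquad \Vg=|f(u)|^2+|p|^2|F(u)|^2 ,
\end{equation}
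with holomorphic $f$ and $F$. The same form follows in the Pati-Salam model, where $n=0$.

Suppose that $F$ has a simple zero at $w$, where $f$ and $f'$ are non-zero. At large $|p|$, the condition $ff'^*+|p|^2FF'^*=0$ has the solution $u-w=-ff'^*/|pF'|^2+\mathcal O(|p|^{-4})$, with the functions evaluated at $w$. Thus
\begin{equation}
U=|f(w)|^2\bigg[1-\Big|\frac{f'(w)}{F'(w)}\Big|^2\frac{16}{h^4}+\mathcal O(h^{-8})\bigg].
\end{equation}
Near a simple zero $v^2$ of $f$, the same condition gives $u-v^2=\mathcal O(|p|^2)$ and $U=|F(v^2)|^2h^4/16+\mathcal O(h^8)$. Both the $h^{-4}$ approach to the plateau and the quartic minimum are therefore generic.

We may also replace the Higgs part of $\sum|\Phi_I|^2$ in~\eqref{K} by any gauge-invariant real function of the Higgs fields with a positive metric. This leaves~\eqref{DR} unchanged, because these fields have $q=0$. In $V_F$ it changes only the terms containing Higgs derivatives of $W$, which vanish at $S=X=0$. On $D$-flat configurations the potential is therefore still the function~\eqref{square} of $u$ and $p$, and only the kinetic terms can change. The deformation $\zeta(p+p^*)$ of~\cite{EHX2} does not change even these. What we do assume, as part of the no-scale structure, is that $\Omega$ has no terms coupling the Higgs fields directly to $T$, $S$ or $X$.

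Gauge and Yukawa loops could still generate an inflaton mass. In other no-scale models they give $|m^2|\sim10^{-2}\Hb^2$~\cite{GMO}, which would be relevant for $n_s$. In de Sitter space the one-loop potential contains the term~\cite{MNRS}
\begin{equation}
\delta V=\frac{\Hb^2}{32\pi^2}\sum_i C_i\,M_i^2\log\frac{M_i^2}{\Lambda^2},
\label{loop}
\end{equation}
where $\Lambda$ is the renormalization scale. The coefficient is $C=6$ for a massive vector, $C=-4$ for a Dirac fermion, and $C=c_H-2$ for a real scalar of squared mass $M^2+c_H\Hb^2$. In our models $c_H=6q$ by~\eqref{master}. A massive vector multiplet, and a pair of chiral multiplets with a Dirac mass, therefore give respectively
\begin{equation}
\sum C=6-4-2=0,\qquad
\sum C=2(6q_1-2)+2(6q_2-2)-4=12\,(q_1+q_2-1).
\end{equation}
Every $T$-independent mass term has $q_1+q_2=1$. Thus~\eqref{loop} cancels multiplet by multiplet, including the gauge and top-quark contributions. The splittings proportional to $b=U_h/h$ correct the tree-level slope only by a relative loop factor. This is a check of the leading logarithm, and we have not computed finite threshold terms or gravitational loops.

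The one exception to the cancellation is the flipped SU(5) triplets, whose mass term contains $e^{3T}$. For $\lambda=\bar\lambda$ they give $\delta V/V=-(3/4\pi^2)M_T^2\log(M_T^2/\Lambda^2)$. Using~\eqref{MT} and a logarithm of order $10$, we estimate $|\delta\eta|\sim\lambda^2(2+5h_*^2+h_*^4)\,e^{h_*^2/2}$. This is below $5\times10^{-4}$ for $\lambda\lesssim10^{-3}$ when $\mu\le0.5$, and for $\lambda\lesssim10^{-4}$ when $\mu=1$. Both are compatible with $\lambda\ge\gamma\Delta$. The triplets are then lighter than the GUT scale, but there is no $H_a\ob H^a$ mass term through which they could mediate dimension-5 proton decay. The Pati-Salam model needs no such restriction.

\section{Reheating and the Number of $e$-Folds}
\label{sec:3}

If entropy is conserved after reheating, the number of $e$-folds at $k_*=0.05\,{\rm Mpc}^{-1}$ is
\begin{equation}
N_e=61.04+\frac14\log\frac{U_*^2}{\rho_e}-L,\qquad
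L\equiv\frac14\log\frac{\rho_r\,a_r^4}{\rho_e\,a_e^4}.
\label{Ne}
\end{equation}
This is Eq.~(16) of~\cite{EGNNO}, for a plasma with the MSSM degrees of freedom. The extra singlet $X$ changes the constant by about $10^{-3}$. The subscripts $e$ and $r$ refer to the end of inflation and the completion of reheating. The dynamics of reheating enters only through $L$. We bound $\rho_e$ first, and then $L$.

\subsection{The Inflaton at and after the End of Inflation}
\label{sec:3.1}

For $L$ to stay bounded however long reheating lasts, the minimum must be quartic. This is not the case in~\cite{EHX2}. With the doublets tuned to be light, the superpotential used there reduces on the neutral fields to $\alpha(u-v^2)^2+\gamma'(u-v^2)p+\beta p^2$ plus a constant, where $\gamma'$ is their coupling $\gamma$. Near the vacuum the potential is then proportional to
\begin{equation}
|u|\,\big|2\alpha(u-v^2)+\gamma'p\big|^2+|p|\,\big|\gamma'(u-v^2)+2\beta p\big|^2 .
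\end{equation}
At $u-v^2=-\gamma'p/(2\alpha)$ this equals $|2\beta-\gamma'^2/(2\alpha)|^2|p|^3$. The valley therefore rises no faster than $h^6$. By contrast, the potential~\eqref{U} is quartic at its minimum, and satisfies
\begin{equation}
4U-hU_h=4U^2/V_0 .
\label{euler}
\end{equation}

We define
\begin{equation}
y=\rho/V_0,\qquad \nu=U/V_0,\qquad \epsilon=-\dot\Hb/\Hb^2 .
\end{equation}
Inflation ends when $\epsilon$ first reaches unity, at which time $\nu_e=2y_e/3$. Until then the energy is in the inflaton, $h$ decreases monotonically, and $\dot\rho=-3\Hb\dot h^2$ gives
\begin{equation}
\frac{\di y}{\di h}=\sqrt{6y(y-\nu)}=\sqrt{2\epsilon}\;y .
\label{HJ}
\end{equation}

To bound $y_e$ from above, set $c=\sqrt3\mu/(1+\sqrt3\mu)$. We claim that
\begin{equation}
1-y\ge c\,(1-\nu)
\label{barrier}
\end{equation}
until inflation ends. At horizon exit $(y-\nu)/(1-\nu)\simeq1/(9N_e)\ll1-c$, so~\eqref{barrier} holds there. At a point of equality we would have $y>1-c$ and $y-\nu=(1-c)(1-\nu)$. Then
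\begin{equation}
\frac{\di y}{\di h}>\sqrt6\,(1-c)\sqrt{1-\nu}=\frac{\sqrt2\,c}{\mu}\sqrt{1-\nu}
\ \ge\ \frac{4c}{\mu}\Big(\frac{\sqrt z}{1+z}\Big)^{3/2}\sqrt{1-\nu}=c\,\frac{\di\nu}{\di h}.
\end{equation}
As $h$ decreases, the left side of~\eqref{barrier} would grow faster than the right side, so the inequality cannot be violated. Inserting $\nu_e=2y_e/3$ and using $\mu\le1$, we obtain
\begin{equation}
y_e\le\frac1{1+\mu/\sqrt3},\qquad h_e^4\le\frac{2\mu^4}{1+\sqrt3\mu},\qquad h_e<0.93 .
\label{yup}
\end{equation}

To bound $y_e$ from below, suppose that $y_e\le0.3$, so that $\sigma\equiv h_e/\mu\le1/\sqrt2$. Integrating~\eqref{HJ} from $h_e$ to $\mu$, with $\epsilon\le1$ and $\mu\le1$, gives
\begin{equation}
y(\mu)\le\frac{3\sigma^4}{2(1+\sigma^4)}\,e^{\sqrt2(1-\sigma)}\le0.3\,e^{\sqrt2-1}<\frac12 ,
\end{equation}
because the middle expression increases with $\sigma$ on this range. This contradicts $y(\mu)\ge\nu(\mu)=\frac12$. Hence
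\begin{equation}
y_e>0.3 .
\label{ylow}
\end{equation}

The energy density never increases, so $\rho<V_0$ at all later times. Since $\Vg\ge\kappa^2|u-v^2|^2$, it follows that
\begin{equation}
|u-v^2|<\Delta\le v^2 .
\end{equation}
The homogeneous fields never have enough energy to reach $u=0$, whether or not they follow the valley. There is thus no GUT transition during the oscillations. In fact $u$ does follow the valley, since the rate $|\dot h|/\mu$ at which its minimum moves is at most $(v/\mu)\,m_u\ll m_u$.

\subsection{Particle Production at an Arbitrary Rate}
\label{sec:3.2}

The oscillating Higgs field produces gauge bosons, fermions and sfermions, and it is hard to compute how fast~\cite{EHX2}. We therefore leave the rate arbitrary. Let the products have energy density $\rho_m$ and pressure $P_m$, and let them exert a force $J(t)$ on the homogeneous inflaton:
\begin{equation}
\ddot h+3\Hb\dot h+U_h+J=0,\qquad
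\rho=\tfrac12\dot h^2+U+\rho_m,\qquad P=\tfrac12\dot h^2-U+P_m .
\label{eom}
\end{equation}
Besides the Friedmann equations, we assume that $h=\dot h=0$ once reheating is complete, and that
\begin{equation}
\rho_m\ge0,\qquad \rho_m+P_m\ge0,\qquad \rho_m-3P_m=hJ .
\label{hyp}
\end{equation}
The last relation expresses the scale invariance of gauge and Yukawa couplings. For example, particles of mass $m\propto|h|$, number density $n$ and any distribution of energies $E$ have $\rho_m-3P_m=n\langle m^2/E\rangle$ and $J=n\langle m/E\rangle\,\partial m/\partial h$. Resonant production, decays and thermalization may thus occur at any rate, and $J$ may have either sign.

From~\eqref{euler}, \eqref{eom} and~\eqref{hyp}, the unknown force drops out of the trace:
\begin{equation}
\rho-3P=4U-\dot h^2+hJ=\frac{4U^2}{V_0}-\Big(\frac{\di}{\di t}+3\Hb\Big)(h\dot h).
\label{trace}
\end{equation}
Let a prime now denote $\di/\di\log a$, and define
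\begin{equation}
j=\frac{h\dot h}{6\Hb}=\frac{(h^2)'}{12},\qquad \theta=\frac{2\nu^2}{y}.
\end{equation}
Since $\rho-3P=6\Hb^2(2-\epsilon)$, equation~\eqref{trace} becomes
\begin{equation}
\epsilon\,(1+j)=2-\theta+j'+3j .
\label{identity}
\end{equation}
This identity involves no averaging over oscillations. The first two conditions in~\eqref{hyp} imply that $\nu\le y$ and that $y$ is non-increasing, so $y\le y_e<1$. Using also $\dot h^2\le2(\rho-U)$ and $h^2=\mu^2\sqrt{\nu/(1-\nu)}$, we find
\begin{equation}
0\le\theta\le2y,\qquad
j^2\le\frac{h^2}{6}\Big(1-\frac\nu y\Big)\le\frac{\mu^2}6\sqrt{\nu\Big(1-\frac\nu y\Big)}\le\frac{\mu^2\sqrt y}{12}.
\label{jbound}
\end{equation}
At the end of inflation $\dot h=-\sqrt2\,\Hb$, so $j_e=-\sqrt2\,h_e/6$.

The lower bound on $L$ follows from a monotonic quantity. By~\eqref{identity},
\begin{equation}
\Big[e^{h^2/12}a^2\Hb\,(1+j)\Big]'=e^{h^2/12}a^2\Hb\,\big(\theta+j^2\big)\ge0 .
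\label{mono}
\end{equation}
We compare the two endpoints and note that $e^{2L}=a_r^2\Hb_r/(a_e^2\Hb_e)$. This gives
\begin{equation}
L\ge\frac{h_e^2}{24}+\frac12\log\Big(1-\frac{\sqrt2\,h_e}6\Big)>-0.09 ,
\label{Llow}
\end{equation}
since the middle expression decreases with $h_e$ on the range $h_e<0.93$.

For the upper bound, set $Z=j+h^2/4$. Equation~\eqref{identity} and $\theta\le2y$ imply
\begin{equation}
1\le\frac{\epsilon\,(1+j)-Z'}{2(1-y)} .
\end{equation}
We integrate over $\log a$, use $\epsilon\,\di\log a=-\di y/(2y)$, and integrate the $Z'$ term by parts with $Z_r=0$:
\begin{equation}
\log\frac{a_r}{a_e}\le\frac{Z_e}{2(1-y_e)}
+\int_{y_r}^{y_e}\!\di y\,\bigg[\frac{1+j}{4y(1-y)}-\frac{Z}{2(1-y)^2}\bigg].
\end{equation}
The boundary term is negative, because $Z_e=\frac14h_e(h_e-2\sqrt2/3)$ and $h_e<0.93$. In the integrand we use $Z\ge j$. Subtracting $\frac14\log(y_e/y_r)$ from both sides then gives
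\begin{equation}
L\le-\frac14\log(1-y_e)+\int_{y_r}^{y_e}\!\di y\,\frac{j\,(1-3y)}{4y(1-y)^2}.
\end{equation}
By~\eqref{jbound}, the integrand is at most
\begin{equation}
\frac{\mu}{\sqrt{12}}\,\frac{1+3y}{4y^{3/4}(1-y)^2}=\frac{\mu}{\sqrt{12}}\,\frac{\di}{\di y}\,\frac{y^{1/4}}{1-y},
\end{equation}
and therefore
\begin{equation}
L\le-\frac14\log(1-y_e)+\frac{\mu}{\sqrt{12}}\,\frac{y_e^{1/4}}{1-y_e}.
\label{Lup}
\end{equation}

We now insert these results into~\eqref{Ne} with $\rho_e=y_eV_0$. The upper limit on $N_e$ follows from~\eqref{ylow} and~\eqref{Llow}. The lower limit from~\eqref{Lup} decreases with $y_e$, so we evaluate it at the maximum allowed by~\eqref{yup}. The result is
\begin{equation}
-\frac14\log\frac{\sqrt3}{\mu}-\frac12\Big(1+\frac{\mu}{\sqrt3}\Big)^{3/4}
\ \le\ N_e-61.04-\frac14\log\frac{U_*^2}{V_0}\ \le\ 0.4 .
\label{Nbound}
\end{equation}
Neither $J(t)$ nor the reheating temperature appears. For $\mu=(0.2,\,0.5,\,1)$, the left side is $(-1.08,\,-0.92,\,-0.84)$, and $61.04+\frac14\log(U_*^2/V_0)=(54.41,\,54.71,\,54.94)$. The dependence of $U_*$ on $N_e$ changes the latter numbers by less than $0.01$. Over the range $0.2\le\mu\le1$ we obtain
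\begin{equation}
53.3<N_e<55.4 .
\end{equation}

The description~\eqref{eom}--\eqref{hyp} neglects the running of the couplings. It also omits two effects of the first oscillations. One is that some gauge boson masses grow more slowly than $|h|$ when $|h|\gtrsim v$. The other is that the condensate may fragment while its amplitude is of order $\mu$, in which case $h^2$ and $U^2$ in~\eqref{trace} are replaced by spatial averages. Both leave $\theta$ non-negative, so~\eqref{mono} and the upper limit on $N_e$ survive. Our proof of the lower limit does not cover them. Lattice studies of similar potentials find that dense fragments are short-lived when the minimum is quartic~\cite{LA}.

\subsection{Gravitinos and Entropy Production}
\label{sec:3.3}

Limits on the gravitino abundance constrain the reheating temperature, and in models with a quadratic minimum they lower $N_e$ and $n_s$~\cite{EGNNO}. By~\eqref{Nbound}, a low reheating temperature would have no such effect here. However, the Higgs field couples strongly, and the temperature could be as high as $(30V_0/\pi^2g_*)^{1/4}\lesssim2\times10^{15}$\,GeV, where $g_*\simeq230$. We do not improve on the gravitino estimates of~\cite{EHX2}, and the resulting restrictions on the gravitino mass are relevant to our models too.

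If gravitinos or other relics later increase the entropy by a factor $\Delta_s$, then $N_e$ decreases by $\frac13\log\Delta_s$. From~\eqref{nsr},
\begin{equation}
\delta n_s\simeq-\frac{5\log\Delta_s}{9N_e^2}\simeq-2\times10^{-4}\,\log\Delta_s .
\end{equation}
The numbers quoted in this paper are for $\Delta_s=1$.

\section{Conclusions}
\label{sec:4}

We have shown that the MSSM Higgs fields can drive inflation in no-scale flipped SU(5) and Pati-Salam GUTs without any tuned relation among the couplings. In Section~\ref{sec:2}, a gauged $R$-symmetry fixed the modulus, left the Higgs fields free of Hubble-induced masses, and stabilized the singlets and sfermions. The GUT Higgs field then produced a plateau with a quartic minimum, while remaining non-zero throughout. All scalars other than the inflaton and its phase are heavy, and the doublets are light in the vacuum by symmetry. The plateau survives the higher superpotential operators allowed by the symmetries, as well as the leading gauge and Yukawa loops.

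In Section~\ref{sec:3} we used the trace of the energy-momentum tensor to confine $N_e$ to an interval of width below $1.5$ at fixed $\mu$, for any rate of scale-invariant particle production by the homogeneous inflaton. For $0.2\le\mu\le1$ the models predict
\begin{equation}
n_s=0.969\pm0.001,\qquad r\simeq(1-8)\times10^{-4}.
\end{equation}
Unlike in~\cite{EHX2,EGNNO,IPR}, no coupling is chosen to obtain this tilt. A precise measurement of $n_s\simeq0.973$ would exclude both models.

The construction adds two singlets and one massive U(1) to the field content of~\cite{EHX2}. It assumes the no-scale form of the K\"ahler potential, Green-Schwarz cancellation of the $R$ anomalies, and a small cubic coupling $\gamma w$. We have not specified the origin of low-energy supersymmetry breaking, the Higgsino mass or the neutrino masses. These are needed to settle the gravitino abundance and the late history of the light singlet $X$.

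\end{document}
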